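\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Time regularity via the heat flow]{Time regularity for Euler and hypodissipative Navier--Stokes equations via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Isett and of Colombo and De Rosa: a weak solution $u\in L^\infty_t(C^\theta_x)$ of the incompressible Euler equations, or of the Navier--Stokes equations with dissipation $(-\Delta)^\alpha$, $\alpha\in(0,\frac12)$, belongs to $C^\theta_{t,x}$, and its pressure belongs to $L^\infty_t(C^{2\theta}_x)\cap C^{2\theta-}_{t,x}$. We express the pressure through the single tensor $\int_0^\infty \nabla e^{\tau\Delta}u\otimes\nabla e^{\tau\Delta}u\,d\tau$, whose double regularity, in space and in time, is a consequence of the product rule. The only analytic input is the bound on the derivatives of the heat kernel.
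\end{abstract}

\maketitle

\textbf{Keywords:} Euler equations, fractional Navier--Stokes equations, time regularity, double regularity of the pressure, heat semigroup.

\textbf{2020 Mathematics Subject Classification:} 35Q31, 35B65, 35D30.

\section{Introduction}

Let $\T^3=\R^3/\Z^3$. This note is about distributional solutions of
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u+\diver(u\otimes u)+\nabla p+\nu(-\Delta)^\alpha u=0\\
\diver u=0
\end{array}\right.\qquad\text{in }(0,T)\times\T^3,
\end{equation}
with velocity $u$, pressure $p$ normalized to have zero spatial mean, and viscosity $\nu\geq0$. These are the Euler equations if $\nu=0$, and the hypodissipative Navier--Stokes equations if $\nu>0$ and $\alpha\in(0,1)$.

Velocities that are only H\"older continuous in space arise in the theories of turbulence of Kolmogorov \cite{K41} and Onsager \cite{Ons49}. For the Euler equations, energy is conserved above the exponent $\frac13$ \cite{CET94}. It need not be conserved below it, as Isett \cite{Is18} showed by completing the program begun in \cite{DS13}.

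Such solutions are automatically regular in time. Isett \cite{Is23} discovered that, for $\nu=0$, the velocity has the same H\"older exponent in time as in space, and that the pressure has almost twice that exponent. Colombo and De Rosa \cite[Theorem 1.1]{CD20} found a different proof and included the dissipation. Their theorem is the one we prove here.

\begin{theorem}\label{t:main}
Fix $\theta\in(0,1)$, $\alpha\in(0,\frac12)$, $\nu\geq0$, and put $Q=[0,T]\times\T^3$. Suppose that $(u,p)$ solves \eqref{NS} in the sense of distributions and that $M:=\|u\|_{L^\infty((0,T),C^\theta(\T^3))}$ is finite. Then, after a modification on a null set,
\begin{equation}\label{e:u}
\|u\|_{C^\theta(Q)}\leq C_{\nu,\alpha}(M+M^2),
\end{equation}
and the pressure satisfies the following bounds.
\begin{itemize}
\item[$(i)$] If $\theta<\frac12$ and $0<\eps<2\theta$, then
\begin{align}
\|p\|_{L^\infty((0,T),C^{2\theta}(\T^3))}&\leq C_\theta M^2,\label{e:px}\\
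\|p\|_{C^{2\theta-\eps}(Q)}&\leq C_{\theta,\nu,\eps}(M^2+M^3).\label{e:pt}
\end{align}
\item[$(ii)$] If $\theta>\frac12$ and $0<\eps<2\theta-1$, then
\begin{align}
\|p\|_{L^\infty((0,T),C^{1,2\theta-1}(\T^3))}&\leq C_\theta M^2,\label{e:px2}\\
\|p\|_{C^{1,2\theta-1-\eps}(Q)}&\leq C_{\theta,\nu,\eps}(M^2+M^3+M^4).\label{e:pt2}
\end{align}
\end{itemize}
Each constant depends only on the parameters displayed.
\end{theorem}

In \cite{CD20} the constant in \eqref{e:u} is written $C_\nu$. This has to be read with $\alpha$ fixed: for $\nu>0$ no constant is uniform in both $\alpha$ and $\theta$ (Appendix~\ref{a:const}). The regularity of the energy, which is the subject of a separate theorem in \cite{CD20}, is not discussed here.

The difficult part of Theorem~\ref{t:main} is the pressure. In \cite{Is23} it is treated by a Littlewood--Paley analysis of advective derivatives. The proof in \cite{CD20} derives an evolution equation for $u\otimes u$. To handle its terms it needs bilinear and trilinear estimates for the Newtonian potential, a solenoidal extension lemma, the commutator estimate of \cite{CET94}, and a commutator estimate for $(-\Delta)^\alpha$. Colombo, De Rosa and Forcella \cite{CDF20} later obtained Besov versions for $\nu=0$, with abstract bilinear and trilinear interpolation in place of potential theory. For the spatial bounds alone see also \cite{Sil,Co14,LZ21}, and for the case of the full Laplacian see \cite{Ch26}.

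We replace these tools with one identity. Taking the divergence of \eqref{NS} gives
\begin{equation}\label{e:p}
p=\cR_{ij}(u^iu^j),\qquad \cR_{ij}:=\partial_i\partial_j(-\Delta)^{-1},
\end{equation}
where repeated indices are summed. At each time, let $U_\tau=e^{\tau\Delta}u$ be the heat flow of the velocity in an auxiliary variable $\tau>0$. We will see that
\begin{equation}\label{e:key}
p=G^{ij}_{ji}+2\,\cR_{ij}G^{ij}_{kk},\qquad\text{where}\quad G^{ij}_{kl}:=\int_0^\infty\partial_kU^i_\tau\,\partial_lU^j_\tau\,d\tau .
\end{equation}
Both factors in the integrand are differentiated, so the integrand is $O(\tau^{\theta-1})$, and the range $\tau<h^2$ contributes $O(h^{2\theta})$. Both factors are also regularized, so \eqref{NS} can be applied to each of them separately. It shows that a time derivative costs $\tau^{-1/2}$, exactly as a space derivative does. Hence $G$ has regularity $2\theta$ in space-time. No cubic term and no commutator has to be analyzed, and one computation gives all of \eqref{e:px}--\eqref{e:pt2}.

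Some of the ingredients are borrowed. The proof of \eqref{e:u} is that of \cite{CD20} with a Gaussian mollifier. The identity $(\partial_\tau-\Delta)(U^iU^j)=-2\nabla U^i\cdot\nabla U^j$, from which \eqref{e:key} follows, was used by Isett and Oh \cite{IO16} to prove energy conservation on manifolds, and by Johnson \cite{Jo20} to write the subfilter stress as an integral over scales. The semigroup treatment of H\"older spaces in Section~\ref{s:prelim} is classical \cite{Ta64,St70}. Our contribution is formula \eqref{e:key}, which we have not seen elsewhere, and its use in space-time. None of the cited results is needed below.

\section{Notations and technical preliminaries}\label{s:prelim}

Let $\Omega$ be $\T^3$ or $Q$. We write $\partial$ for any first order partial derivative on $\Omega$, so that $\partial=\partial_t$ is allowed when $\Omega=Q$. The symbols $\nabla$ and $\Delta$ always refer to the space variables. We set
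\[
\|f\|_0=\|f\|_{C^0}=\sup_\Omega|f|,\qquad [f]_\beta=\sup_{z\neq z'}\frac{|f(z)-f(z')|}{|z-z'|^\beta}\quad(0<\beta\leq1),
\]
and, for $0<\beta<1$,
\[
\|f\|_{C^\beta}=\|f\|_0+[f]_\beta,\qquad \|f\|_{C^{1,\beta}}=\|f\|_0+\sum_\partial\|\partial f\|_{C^\beta}.
\]
The operators $H_\tau=e^{\tau\Delta}$, $(-\Delta)^\alpha$ and $\cR_{ij}$ are Fourier multipliers on $\T^3$, and the last two vanish on constants. The following standard bounds are proved in Appendix~\ref{a:heat}.

\begin{lemma}\label{l:heat}
For $\beta\in[0,1)$, $f\in C^\beta(\T^3)$, $\tau>0$ and $k\geq1$,
\begin{align}
\|H_\tau f-f\|_0&\leq C\,\tau^{\frac\beta2}\|f\|_{C^\beta},\label{h1}\\
\|\nabla^kH_\tau f\|_0&\leq C_k\,\tau^{\frac{\beta-k}2}e^{-\tau}\|f\|_{C^\beta},\label{h2}\\
\|\nabla^{k}\cR_{ij}H_\tau f\|_0+\|\nabla^{k-1}(-\Delta)^\alpha H_\tau f\|_0&\leq \frac{C_k}{1-\beta}\,\tau^{\frac{\beta-k}2}e^{-\tau}\|f\|_{C^\beta}.\label{h3}
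\end{align}
\end{lemma}

To estimate integrals in $\tau$ we split them at the square of the increment.

\begin{lemma}\label{l:split}
Let $0<a<b\leq1$, and let $g_\tau(z)$ be continuous in $(\tau,z)\in(0,\infty)\times\Omega$, with
\[
\|g_\tau\|_0\leq K\tau^{\frac a2-1}e^{-\tau},\qquad [g_\tau]_b\leq K\tau^{\frac{a-b}2-1}.
\]
Then $\big\|\int_0^\infty g_\tau\,d\tau\big\|_{C^a(\Omega)}\leq C_{a,b}K$.
\end{lemma}

\begin{proof}
The integral is bounded by $K\Gamma(\frac a2)$. Its values at two points at distance $h$ differ by at most
\[
2K\int_0^{h^2}\tau^{\frac a2-1}\,d\tau+Kh^b\int_{h^2}^\infty\tau^{\frac{a-b}2-1}\,d\tau=\Big(\frac4a+\frac2{b-a}\Big)Kh^a.\qedhere
\]
\end{proof}

The Schauder estimate is an immediate consequence. Its space-time version is the only place where we lose $\eps$.

\begin{lemma}\label{l:riesz}
For $0<\eps<\beta<1$,
\[
\|\cR_{ij}f\|_{C^\beta(\T^3)}\leq C_\beta\|f\|_{C^\beta(\T^3)},\qquad
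\|\cR_{ij}f\|_{C^{\beta-\eps}(Q)}\leq C_{\beta,\eps}\|f\|_{C^\beta(Q)}.
\]
\end{lemma}

\begin{proof}
Comparing Fourier coefficients, $\cR_{ij}f=\int_0^\infty\partial_i\partial_jH_\tau f\,d\tau$. The first bound follows from \eqref{h2} with $k=2,3$ and Lemma~\ref{l:split} with $(a,b)=(\beta,1)$. For the second it remains to control time increments. If $\|f\|_{C^\beta(Q)}=1$, then \eqref{h2}, used with the exponents $\beta$ and $0$, gives
\[
\|\partial_i\partial_jH_\tau(f(t)-f(s))\|_0\leq C\tau^{-1}e^{-\tau}\min\{\tau^{\frac\beta2},|t-s|^\beta\}\leq C\tau^{\frac\eps2-1}e^{-\tau}|t-s|^{\beta-\eps},
\]
and we integrate in $\tau$.
\end{proof}

\section{Proof of the main theorem}

We start with the formula for the pressure, in which time plays no role.

\begin{proposition}\label{p:key}
If $u\in C^\theta(\T^3)$ is divergence free and $U_\tau=H_\tau u$, then $p=\cR_{ij}(u^iu^j)$ is given by \eqref{e:key}.
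\end{proposition}

\begin{proof}
Since $\partial_\tau U_\tau=\Delta U_\tau$, the product rule gives
\[
-\partial_\tau(U^i_\tau U^j_\tau)=-\Delta(U^i_\tau U^j_\tau)+2\,\partial_kU^i_\tau\,\partial_kU^j_\tau .
\]
We apply $\cR_{ij}$. As $-\Delta\cR_{ij}=\partial_i\partial_j$ and $\diver U_\tau=0$, we obtain
\[
-\partial_\tau\,\cR_{ij}(U^i_\tau U^j_\tau)=\partial_jU^i_\tau\,\partial_iU^j_\tau+2\,\cR_{ij}\big(\partial_kU^i_\tau\,\partial_kU^j_\tau\big).
\]
Now integrate over $\tau\in(0,\infty)$, in $L^2(\T^3)$, where $\cR_{ij}$ is bounded. The right-hand side is integrable by \eqref{h2}. The left-hand side integrates to $p$, because $U_\tau$ converges uniformly to $u$ as $\tau\to0$ and to a constant as $\tau\to\infty$.
\end{proof}

From now on $(u,p)$ is as in Theorem~\ref{t:main}, and $A\lesssim B$ means $A\leq C_\theta B$.

\subsection{Time regularity of $u$}\label{s:u}
Applying $H_\tau$ to \eqref{NS} and using \eqref{e:p}, we find
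\begin{equation}\label{e:U}
\partial_tU_\tau=-\diver H_\tau(u\otimes u)-\nabla\cR_{ij}H_\tau(u^iu^j)-\nu(-\Delta)^\alpha H_\tau u .
\end{equation}
By Lemma~\ref{l:heat} with $\beta=\theta$ and $k=1$, the derivative $\nabla U_\tau$ is bounded and
\begin{equation}\label{e:dtU}
\|\partial_tU_\tau\|_{L^\infty(Q)}\lesssim(M^2+\nu M)\,\tau^{\frac{\theta-1}2}.
\end{equation}
Thus $U_\tau$ has a Lipschitz representative on $Q$. By \eqref{h1} these representatives converge uniformly as $\tau\to0$, and we identify $u$ with their continuous limit. Then $u(t)$ is divergence free and $\|u(t)\|_{C^\theta}\leq M$ for every $t\in[0,T]$, and we define $p(t)$ by \eqref{e:p} for every $t$. Moreover $U_\tau$, the right-hand side of \eqref{e:U} and all their spatial derivatives are continuous in $(\tau,t,x)\in(0,\infty)\times Q$, so \eqref{e:U} holds classically.

Choosing $\tau=|t-s|^2$ in \eqref{h1} and \eqref{e:dtU}, we get
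\begin{equation}\label{e:utime}
|u(t,x)-u(s,x)|\leq2\|u-U_\tau\|_0+|t-s|\,\|\partial_tU_\tau\|_0\lesssim M(1+\nu+M)|t-s|^\theta .
\end{equation}
This is \eqref{e:u} with the constant $C_\theta(1+\nu)$. The dependence on $\theta$ is removed in Appendix~\ref{a:const}.

\subsection{Space and time regularity of $G$}
We treat two cases at once:
\[
\Omega=\T^3\ \text{(at a fixed time) and } N=1,\qquad\text{or}\qquad \Omega=Q\ \text{ and } N=1+\nu+M .
\]
All norms in this subsection are taken on $\Omega$. In both cases $[u]_\theta\lesssim MN$, by \eqref{e:utime} when $\Omega=Q$, and therefore $[u\otimes u]_\theta\lesssim M^2N$. We claim that
\begin{align}
\|\nabla U_\tau\|_0&\lesssim M\tau^{\frac{\theta-1}2}e^{-\tau},&
\|\partial\nabla U_\tau\|_0&\lesssim MN\tau^{\frac{\theta}2-1}e^{-\tau},\label{e:sup}\\
[\nabla U_\tau]_\theta&\lesssim MN\tau^{-\frac12},&
[\partial\nabla U_\tau]_\theta&\lesssim MN^2\tau^{-1}.\label{e:hol}
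\end{align}
Indeed, $\nabla U_\tau$ is given by the operator in \eqref{h2} with $k=1$, acting on $u$. Likewise $\partial\nabla U_\tau$ is a combination of the operators in \eqref{h2} and \eqref{h3} with $k=2$, acting on $u$ if $\partial$ is spatial, and on $u\otimes u$ and $\nu u$ if $\partial=\partial_t$, by \eqref{e:U}. Taking $\beta=\theta$ gives \eqref{e:sup}. These operators commute with translations, so we may also apply them, with $\beta=0$, to the increments $f(t,\cdot+y)-f(s,\cdot)$ of $f=u$ and $f=u\otimes u$. This gives \eqref{e:hol}.

Let $g_\tau=\nabla U_\tau\otimes\nabla U_\tau$, so that $G=\int_0^\infty g_\tau\,d\tau$. The product rule and the inequality $[vw]_\theta\leq[v]_\theta\|w\|_0+\|v\|_0[w]_\theta$ yield
\begin{equation}\label{e:g}
\|g_\tau\|_0\lesssim M^2\tau^{\theta-1}e^{-\tau},\qquad
\|\partial g_\tau\|_0\lesssim M^2N\tau^{\theta-\frac32}e^{-\tau},\qquad
[\partial g_\tau]_\theta\lesssim M^2N^2\tau^{\frac{\theta-3}2}.
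\end{equation}
If $\theta<\frac12$, the first two bounds are the hypotheses of Lemma~\ref{l:split} for $g_\tau$ with $(a,b)=(2\theta,1)$. If $\theta>\frac12$, they are both integrable in $\tau$, so $G\in C^1(\Omega)$ and $\partial G=\int_0^\infty\partial g_\tau\,d\tau$. The last two bounds are then the hypotheses of Lemma~\ref{l:split} for $\partial g_\tau$ with $(a,b)=(2\theta-1,\theta)$. We conclude that
\begin{equation}\label{e:G}
\|G\|_{C^{2\theta}(\Omega)}\lesssim M^2N\quad\text{if }\theta<\tfrac12,\qquad\quad
\|G\|_{C^{1,2\theta-1}(\Omega)}\lesssim M^2N^2\quad\text{if }\theta>\tfrac12 .
\end{equation}

\subsection{Space and time regularity of $p$}
By Proposition~\ref{p:key}, $p=G^{ij}_{ji}+2\cR_{ij}G^{ij}_{kk}$. If $\theta<\frac12$, we apply Lemma~\ref{l:riesz} to $G$ with $\beta=2\theta$. If $\theta>\frac12$, we apply it to $G$ and to $\partial G$ with $\beta=2\theta-1$, noting that $\cR_{ij}$ commutes with $\partial$. Then \eqref{e:G} with $\Omega=\T^3$, $N=1$ gives \eqref{e:px} and \eqref{e:px2}, and \eqref{e:G} with $\Omega=Q$, $N=1+\nu+M$ gives \eqref{e:pt} and \eqref{e:pt2}.\qed

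\appendix

\section{Heat kernel estimates}\label{a:heat}

\begin{proof}[Proof of Lemma~\ref{l:heat}]
View $f$ as a periodic function on $\R^3$. Then $H_\tau f=K_\tau*f$, where $K_\tau(y)=(4\pi\tau)^{-3/2}e^{-|y|^2/4\tau}$. For every $k\geq0$,
\[
\int_{\R^3}|\nabla^kK_\tau(y)|\,|f(x-y)-f(x)|\,dy\leq2\|f\|_{C^\beta}\int_{\R^3}|\nabla^kK_\tau(y)|\,|y|^\beta\,dy\leq C_k\tau^{\frac{\beta-k}2}\|f\|_{C^\beta}.
\]
Since $\int K_\tau=1$ and $\int\nabla^kK_\tau=0$ for $k\geq1$, this proves \eqref{h1}, as well as \eqref{h2} for $\tau\leq1$. For $\tau\geq1$, \eqref{h2} follows from the Fourier series:
\[
\|\nabla^kH_\tau f\|_0\leq\|f\|_0\sum_{n\in\Z^3\setminus\{0\}}(2\pi|n|)^ke^{-4\pi^2|n|^2\tau}\leq C_ke^{-2\tau}\|f\|_0 .
\]
For \eqref{h3} we use two identities, both checked on Fourier modes:
\begin{equation}\label{e:sub}
\cR_{ij}H_\tau=\int_0^\infty\partial_i\partial_jH_{\tau+r}\,dr,\qquad
(-\Delta)^\alpha H_\tau=-\frac1{\Gamma(1-\alpha)}\int_0^\infty r^{-\alpha}\Delta H_{\tau+r}\,dr .
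\end{equation}
Note that $\Gamma(1-\alpha)\geq1$ and $r^{-\alpha}e^{-r}\leq r^{-1/2}$. By \eqref{h2}, the left-hand side of \eqref{h3} is therefore at most $C_ke^{-\tau}\|f\|_{C^\beta}$ times
\[
\int_0^\infty\Big((\tau+r)^{\frac{\beta-k-2}2}+r^{-\frac12}(\tau+r)^{\frac{\beta-k-1}2}\Big)\,dr\leq\frac{C}{1-\beta}\,\tau^{\frac{\beta-k}2},
\]
where the last step is the substitution $r=\tau\sigma$.
\end{proof}

\section{The constant in the velocity estimate}\label{a:const}

In Section~\ref{s:u}, the constants depend on $\theta$ only through the factor $(1-\theta)^{-1}$ that \eqref{h3} contributes to the last two terms of \eqref{e:U}. This factor is bounded for $\theta\leq\frac34$. For $\theta>\frac34$ we estimate those terms differently. By \eqref{h2}, and \eqref{e:px2} with exponent $\frac34$,
\[
\|\nabla H_\tau p\|_0\leq C\tau^{\frac{\theta-1}2}\|p\|_{C^{1,1/2}(\T^3)}\leq C\tau^{\frac{\theta-1}2}M^2 .
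\]
By \eqref{e:sub}, \eqref{h2} and the inequality $(\tau+r)^{\frac{\theta-2}2}\leq\tau^{\frac{\theta-1}2}r^{-\frac12}$,
\[
\|(-\Delta)^\alpha H_\tau u\|_0\leq C\,\Gamma(\tfrac12-\alpha)\,\tau^{\frac{\theta-1}2}M .
\]
Hence \eqref{e:u} holds with $C_{\nu,\alpha}=C\big(1+\nu\,\Gamma(\frac12-\alpha)\big)$, where $C$ is absolute. This completes the proof of Theorem~\ref{t:main}.

Finally, for $\nu>0$ the constant cannot be independent of both $\theta$ and $\alpha$. Consider the shear flow $u=(0,0,w(t,x_1))$, $p=0$, where $w(t)=e^{-\nu t(-\Delta)^\alpha}\dist(\cdot,\Z)$. This semigroup is a convolution with a probability measure, so $M\leq2$ for all $\theta$ and $\alpha$. On the other hand,
\[
w(t,0)-w(0,0)=\frac2{\pi^2}\sum_{n\geq1\text{ odd}}\frac{1-e^{-\nu t(2\pi n)^{2\alpha}}}{n^2}.
\]
With a uniform constant in \eqref{e:u}, letting $\theta\to1$ and $\alpha\to\frac12$ would give $\sum_{n\text{ odd}}n^{-2}(1-e^{-2\pi\nu nt})\leq Ct$. Dividing by $t$ and letting $t\to0$ contradicts $\sum_{n\text{ odd}}n^{-1}=\infty$.

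\begin{thebibliography}{CDF20}

\bibitem[Ch26]{Ch26}
M.-Y.~Chang.
\newblock A H\"older estimate for the trajectories of the Navier--Stokes equations.
\newblock {\em Preprint}, arXiv:2605.22006, 2026.

\bibitem[CD20]{CD20}
M.~Colombo and L.~De~Rosa.
\newblock Regularity in time of H\"older solutions of Euler and hypodissipative Navier--Stokes equations.
\newblock {\em SIAM J. Math. Anal.} 52, 2020. arXiv:1811.12870.

\bibitem[CDF20]{CDF20}
M.~Colombo, L.~De~Rosa and L.~Forcella.
\newblock Regularity results for rough solutions of the incompressible Euler equations via interpolation methods.
\newblock {\em Nonlinearity} 33, 2020. arXiv:1910.00902.

\bibitem[Co14]{Co14}
P.~Constantin.
\newblock Local formulas for the hydrodynamic pressure and applications.
\newblock {\em Russian Math. Surveys} 69, 2014. arXiv:1309.5789.

\bibitem[CET94]{CET94}
P.~Constantin, W.~E and E.~S.~Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of Euler's equation.
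\newblock {\em Comm. Math. Phys.} 165:207--209, 1994.

\bibitem[DS13]{DS13}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock Dissipative continuous Euler flows.
\newblock {\em Invent. Math.} 193:377--407, 2013.

\bibitem[Is18]{Is18}
P.~Isett.
\newblock A proof of Onsager's conjecture.
\newblock {\em Ann. of Math.} 188:871--963, 2018.

\bibitem[Is23]{Is23}
P.~Isett.
\newblock Regularity in time along the coarse scale flow for the incompressible Euler equations.
\newblock {\em Trans. Amer. Math. Soc.} 376, 2023. arXiv:1307.0565.

\bibitem[IO16]{IO16}
P.~Isett and S.-J.~Oh.
\newblock A heat flow approach to Onsager's conjecture for the Euler equations on manifolds.
\newblock {\em Trans. Amer. Math. Soc.} 368, 2016. arXiv:1310.7947.

\bibitem[Jo20]{Jo20}
P.~L.~Johnson.
\newblock Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions.
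\newblock {\em Phys. Rev. Lett.} 124:104501, 2020. arXiv:1912.00293.

\bibitem[K41]{K41}
A.~N.~Kolmogorov.
\newblock The local structure of turbulence in incompressible viscous fluid for very large Reynolds numbers.
\newblock {\em Dokl. Akad. Nauk SSSR} 30:301--305, 1941.

\bibitem[LZ21]{LZ21}
D.~Li and X.~Zhang.
\newblock A regularity upgrade of pressure.
\newblock arXiv:2106.11852, 2021.

\bibitem[Ons49]{Ons49}
L.~Onsager.
\newblock Statistical hydrodynamics.
\newblock {\em Nuovo Cimento} 6 (Suppl. 2):279--287, 1949.

\bibitem[Sil]{Sil}
L.~Silvestre.
\newblock A non obvious estimate for the pressure.
\newblock Unpublished note.

\bibitem[St70]{St70}
E.~M.~Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, 1970.

\bibitem[Ta64]{Ta64}
M.~H.~Taibleson.
\newblock On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I.
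\newblock {\em J. Math. Mech.} 13:407--479, 1964.

\end{thebibliography}
\end{document}
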